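# Triangle scheduling: short proofs, and a PTAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dürr et al. proved that triangle scheduling is solved by a greedy algorithm when the binary tree ratio is at most 2, is strongly NP-hard as soon as the ratio may exceed 2, and has a quasi-polynomial-time approximation scheme (QPTAS). We give a simpler proof. Hardness follows from two uses of the pigeonhole principle, and the QPTAS from a one-line recurrence. In a separate section we use the same recurrence to obtain a polynomial-time approximation scheme (PTAS).

## 1. Introduction

An instance consists of $n\ge2$ jobs with integer sizes $p_1\ge\dots\ge p_n>0$. A *schedule* assigns start times $s_j\ge0$ such that
$$|s_i-s_j|\ge\min(p_i,p_j)\qquad(i\ne j).$$
Its *makespan* is $\max_j(s_j+p_j)$, and OPT is the least makespan. We identify a job with its start time on the line. The *gaps* are the intervals between consecutive jobs, together with the interval from the last job to the makespan. The *binary tree ratio* is
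$$R=\max_{2\le i\le n}p_{\lceil i/2\rceil}/p_i .$$

The algorithm *Greedy* puts job 1 at time 0. For $j=2,\dots,n$ it picks a longest gap $[t,t+x]$, delays the jobs to the right of that gap by $\max(0,2p_j-x)$, and puts job $j$ at $t+p_j$.

**Theorem 1** (Dürr, Hanzálek, Konrad, Seddik, Sitters, Vásquez and Woeginger [1]).

- **(a)** For every fixed $\delta>0$, the problem is strongly NP-hard on instances with $2<R\le2+\delta$.
- **(b)** If $R\le2$, then Greedy is optimal.
- **(c)** The problem has a QPTAS.

**Previous work.** Dürr et al. also showed that Greedy's approximation ratio lies between 1.05 and 1.5. Balogh et al. [2] raised the lower bound to 1.27. The 2025 account in [3] still lists the QPTAS as the known approximation scheme. I know of no proof of Theorem 1 other than that of [1], and of no earlier PTAS.

**What is new.**

- *Hardness (Section 2).* The reduction in [1] encodes numbers in three different ways. It proves a weighted inequality for gaps, excludes four kinds of overfull block in turn, and then applies the inequality again to recover the numbers. We use one encoding, and two pigeonhole steps replace the inequality and the exclusions. We keep from [1] the idea of cutting time into blocks by equal largest jobs. Placing number-carrying objects between fixed separators also appears in the reduction for disks by Alt et al. [4].
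- *Greedy (Section 3).* The idea is that of [1]. Listing every size twice removes the parity cases.
- *QPTAS (Section 4).* The scheme in [1] discretizes time and records the last start time of every size. Our recurrence involves no start times, so it needs neither device.

Sections 2–4 are the complete proof of Theorem 1. Section 5, which they do not use, strengthens part (c).

**Theorem 2.** Triangle scheduling has a deterministic PTAS.

The only external result used is the strong NP-completeness of **4-Partition** [5, Theorem 4.3]: given integers $a_1,\dots,a_{4m}\in(B/5,B/3)$ with sum $mB$, decide whether they can be split into $m$ quadruples, each of sum $B$.

## 2. Hardness: proof of (a)

Given a 4-Partition instance, put $M=\max(3B,\lceil B/\delta\rceil)$ and $L=8M+2B<9M$. Create

- $4m$ *marks*: $m$ of size $L$, $m$ of size $4M$, and $2m$ of size $2M$;
- $4m$ *items*, of sizes $M+a_i\in(M,2M)$.

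All sizes are $O(B)$. In sorted order the four groups end at positions $m,2m,4m,8m$. So for $i>m$, job $\lceil i/2\rceil$ lies in the group just before that of job $i$. Hence $R=L/(4M)\in(2,2+\delta]$.

We claim that $\mathrm{OPT}\le mL$ if and only if a 4-partition exists. A schedule has makespan at most $mL$ exactly when an extra mark of size $L$ can be appended at time $mL$. We include this extra mark in both directions.

**From a partition to a schedule.** Put each item, of size $x$ say, at the midpoint of a *cell* of length $2x$. The four cells of a quadruple form a *block* of length $8M+2B=L$. Put marks of sizes $L,2M,4M,2M$ at their left ends, and concatenate the $m$ blocks.

```
L     x1    2M    x2    4M    x3    2M    x4    (next L)
|-----o-----|-----o-----|-----o-----|-----o-----|
```

Each item is at least its own size away from every other job. Cells have length at least $2M$. So any two marks are at least $2M$ apart, those of size at least $4M$ are at least $4M$ apart, and those of size $L$ are at least $L$ apart. The schedule is therefore feasible.

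**From a schedule to a partition.** The $m+1$ marks of size $L$ must be at $0,L,\dots,mL$, and they cut $[0,mL]$ into $m$ blocks. All the marks together cut it into $4m$ cells, each of length at least $2M$.

1. Since $L<9M$, each block has at most four cells, hence exactly four.
2. Each cell is therefore shorter than $9M-6M=3M$. So it holds at most one item, hence exactly one.

A cell holding the item $M+a_i$ has length at least $2(M+a_i)$. Since $L=8M+2B$, the four numbers $a_i$ in each block sum to at most $B$. The total is $mB$, so every block has sum exactly $B$. ∎

## 3. Greedy: proof of (b)

List every size twice: $q_i=p_{\lceil i/2\rceil}$ for $1\le i\le2n$. Put
$$\Lambda_j=q_{j+1}+\dots+q_{2j}.$$
A schedule of jobs $1,\dots,j$ has $j$ gaps. Each gap is at least as long as the size of some job at one of its ends, and each job borders at most two gaps. So the total length is at least the sum of the $j$ smallest entries of $q_1,\dots,q_{2j}$. Thus
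$$\mathrm{OPT}\ge\Lambda_j\ge jp_j. \tag{1}$$

Greedy's schedule is feasible, since each new job is at least its own size away from all earlier jobs and no distance decreases. Inserting job $j$ replaces a longest gap $x$ by gaps $p_j$ and $\max(p_j,x-p_j)$. No other gap grows.

Now let $R\le2$. We show by induction that after $j$ jobs the gap lengths, in nonincreasing order, are termwise at most $q_{j+1},\dots,q_{2j}$. For $j=1$ the only gap is $p_1=q_2$. In the inductive step, the longest gap is at most $q_{j+1}\le2p_{j+1}$. It is therefore replaced by two gaps of length $p_{j+1}=q_{2j+1}=q_{2j+2}$, as required.

So Greedy's makespan is at most $\Lambda_n\le\mathrm{OPT}$. ∎

## 4. A recurrence: proof of (c)

Say that a multiset $S$ of sizes *fits in* $x\ge0$ if it has a schedule with $p_j\le s_j\le x-p_j$ for each of its jobs. Let $f(S)$ be the least such $x$, so $f(\emptyset)=0$.

> **Splitting rule.** If $A$ fits in $y$, $B$ fits in $z$, and $y,z\ge a$, then $A\uplus\{a\}\uplus B$ fits in $y+z$. Every nonempty $S$ that fits in $x$ arises in this way, with $a=\max S$ and $y+z=x$.

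For the first statement, join the two intervals and put $a$ at the joint. For the second, cut the interval at a largest job. (This is the familiar Cartesian tree decomposition.) Hence, with $a=\max S$,
$$f(S)=\min_{S=A\uplus\{a\}\uplus B}\big[\max(a,f(A))+\max(a,f(B))\big]. \tag{2}$$

Moreover,
$$\mathrm{OPT}=\max\big(p_1,\ f(\{p_2,\dots,p_n\})\big). \tag{3}$$
For "$\le$", put job 1 at time 0. For "$\ge$", wrap an optimal schedule around a circle of length OPT. If $s_i<s_j$, the new arc from $s_j$ to $s_i$ has length at least $\mathrm{OPT}-s_j\ge p_j$. So both arcs between any two jobs are at least as long as the smaller size. Cutting the circle at job 1 shows that the other jobs fit in OPT.

With $d$ distinct sizes there are at most $(n+1)^d$ submultisets. So (2) and (3) give an optimal schedule in $n^{O(d)}$ arithmetic operations.

It remains to make $d$ small, by standard rounding. Let $1/\varepsilon$ be a positive integer and rescale so that $p_1=n/\varepsilon$. Round every size up to the next number of the form
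$$\lceil(1+\varepsilon)^k\rceil,\qquad k=0,1,2,\dots \tag{4}$$
This leaves $d=O(\varepsilon^{-1}\log(n/\varepsilon))$ distinct sizes, and a size $p$ becomes at most $(1+\varepsilon)p+1$.

Stretch an optimal schedule by $1+\varepsilon$ and delay its $i$-th job from the left by $i-1$. This schedules the rounded jobs with makespan at most
$$(1+\varepsilon)\mathrm{OPT}+n\le(1+2\varepsilon)\mathrm{OPT}.$$
Every schedule of the rounded jobs is feasible for the original ones. Solving the rounded instance exactly is therefore a QPTAS. ∎

This completes the proof of Theorem 1.

## 5. A polynomial-time scheme

We need a bound on Greedy for arbitrary instances. Its proof also gives the 3/2 guarantee of [1].

**Lemma 3.** Greedy's makespan $G$ satisfies $G\le2\max_j jp_j$ and $G\le\frac32\mathrm{OPT}$.

*Proof.* Before step $i$, feasibility makes every gap at least $p_i$ long. So step $i$ creates one gap of length $p_i$, and replaces the chosen gap $x$ by one of length $\max(p_i,x-p_i)\le x$. Hence at all times the gaps can be numbered so that the $i$-th is at most $p_i$.

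Let $j$ be the last step that increases the makespan, possibly $j=1$. If $j>1$, the longest gap before this step was shorter than $2p_j$. In either case all $j$ gaps after the step are at most $2p_j$, so $G\le2jp_j$. Also, by (1),
$$2G\le\sum_{i=1}^{2j}\min(q_i,2p_j)\le2jp_j+\Lambda_j\le3\,\mathrm{OPT}.\qquad∎$$

### Proof of Theorem 2

We guess the positions of $O_\varepsilon(\log n)$ large jobs, place almost all other jobs by local search, and give the rest to Greedy. The local search is in the spirit of the Frank–Wolfe method and the Shapley–Folkman–Starr theorem, but uses neither result.

Round as in (4). From now on OPT refers to the rounded instance, and $Z$ is its set of $d$ integer sizes. Let $T$ be its Greedy makespan, so that $\mathrm{OPT}\le T\le\frac32\mathrm{OPT}$ and $T=O(n^2/\varepsilon)$. Put
$$h=10d/\varepsilon^5,\qquad \tau=T/h.$$
Call a job *large* if its size exceeds $\tau$, and *small* otherwise. By (1), there are fewer than $h$ large jobs.

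A *frame* is a subset $Y$ of the grid $\{0,\varepsilon\tau,2\varepsilon\tau,\dots,5T\}$ such that

- $0\in Y$, and consecutive points of $Y$ are at most $4\tau/\varepsilon$ apart;
- the large jobs have a schedule with start times in $Y$ and makespan at most $\max Y$.

The intervals between consecutive points of $Y$ are its *bins*. Filling each bin with small jobs that fit in its length preserves feasibility, because each of them is at least its own size away from both ends of its bin. A frame is *good* if all small jobs can be placed in this way.

**Step 1: some good frame has $\max Y\le\mathrm{OPT}+4\varepsilon T$.**

In an optimal schedule, put a *post* at each large job and at time OPT. At each multiple $t$ of $\tau/\varepsilon$ in the original interval $[0,\mathrm{OPT})$, insert an empty interval of length $2\tau$, delaying everything at or after $t$. Put a post at its midpoint. There are at most $\varepsilon h$ insertions, of total length at most $2\varepsilon T$. Take the first post as the new origin.

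Every small job is now at least its own size away from every post. There are at most $2h$ intervals between posts, each of length at most $\tau/\varepsilon+2\tau$. Round each length up to a multiple of $\varepsilon\tau$. This adds at most $2\varepsilon T$ in total and leaves each length at most $4\tau/\varepsilon$. The posts form the required frame.

**Step 2: all frames can be listed in polynomial time.**

The grid has $5h/\varepsilon+1$ points, so it has $(n/\varepsilon)^{O(\varepsilon^{-7})}$ subsets. To test a subset $Y$, go through the large jobs $j=1,2,\dots$ and compute all sets $X\subseteq Y$ that can be the start times of jobs $1,\dots,j$. Keep one schedule for each set.

The earlier jobs are at least as large as job $j$. So job $j$ can be added to $X$ at $s\in Y$ exactly when $s+p_j\le\max Y$ and $s$ is at least $p_j$ away from every point of $X$. This condition does not depend on which schedule was kept for $X$.

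**Step 3: filling a frame.**

Let the bins have lengths $x_i$. For a multiset $S$ of sizes from $Z$, define $v(S)\in\mathbb Z^Z$ by
$$v(S)_a=a\cdot(\text{number of copies of }a\text{ in }S).$$
If $S$ fits in $x$, then $v(S)\in[0,x]^Z$. Let $b\in[0,T]^Z$ be the vector of the small jobs.

For each bin we maintain a multiset $S_i$ that fits in $x_i$, initially empty. These multisets may use more copies of a size than the instance has. Put $r=b-\sum_iv(S_i)$ and repeat the following.

> For each bin $i$, find a multiset $S_i'$ that fits in $x_i$ and maximizes $\langle r,v(S_i')\rangle$. If replacing some $S_i$ by $S_i'$ decreases the Euclidean norm $\|r\|$, make one such replacement. Otherwise stop.

Since $\|r\|^2$ is an integer, initially at most $dT^2$, there are at most $dT^2$ replacements.

Each $S_i'$ can be found in polynomial time. By (2), $f$ is integer-valued, so only integer lengths matter. By the splitting rule, the maximum $W(x)$ for an integer length $x$ satisfies
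$$W(x)=\max\Big(\{0\}\cup\{a\,r_a+W(y)+W(x-y):\ a\in Z,\ y\in\mathbb Z,\ a\le y\le x-a\}\Big).$$
We evaluate this up to $\lfloor x_i\rfloor\le5T$ and trace back.

Suppose that the search has stopped, and put $u_i=v(S_i')-v(S_i)$. Then $\|r-u_i\|\ge\|r\|$, so
$$2\langle r,u_i\rangle\le\|u_i\|^2\le d\,x_i^2.$$
If the frame is good, then $b=\sum_iv(S_i^*)$ for some multisets $S_i^*$ that fit in the bins. By the choice of $S_i'$,
$$2\|r\|^2=2\sum_i\langle r,\,v(S_i^*)-v(S_i)\rangle\le2\sum_i\langle r,u_i\rangle\le d\sum_ix_i^2\le d\cdot\frac{4\tau}{\varepsilon}\cdot5T=2\varepsilon^4T^2 .$$
Thus $r_a\le\varepsilon^2T$ for every $a$. Place the multisets $S_i$ in their bins and delete surplus copies. For a good frame, at most $\varepsilon^2T/a$ jobs of each size $a$ remain unscheduled.

**Step 4: the remaining jobs.**

If $\lceil(1+\varepsilon)^k\rceil\ge p$, then $(1+\varepsilon)^k\ge p/2$. Summing a geometric series gives
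$$\sum_{a\in Z,\ a\ge p}\frac1a\le\frac2p\cdot\frac{1+\varepsilon}{\varepsilon}\le\frac4{\varepsilon p}.$$
So for a good frame, at most $4\varepsilon T/p$ remaining jobs have size at least $p$. In particular, the $j$-th largest remaining size $p$ satisfies $jp\le4\varepsilon T$. By Lemma 3, Greedy schedules the remaining jobs with makespan at most $8\varepsilon T$. Append this schedule at time $\max Y$.

The algorithm performs Steps 3 and 4 for every frame and returns the best result. Every frame yields a feasible schedule, and the frame of Step 1 yields makespan at most
$$\mathrm{OPT}+12\varepsilon T\le(1+18\varepsilon)\mathrm{OPT}.$$
Including the rounding, the approximation ratio is at most $(1+2\varepsilon)(1+18\varepsilon)$. After the input is rounded, the running time is $(n/\varepsilon)^{O(\varepsilon^{-7})}$. ∎

By Theorem 1(a), there is no fully polynomial scheme unless P = NP.
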